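# An elementary proof of the parametrization of profinite Dehn twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boggi proved that profinite simple closed curves parametrize the profinite Dehn twists of the procongruence mapping class group, and likewise their $k$-th powers for every nonzero $k\in\widehat{\mathbb Z}$. We give a short, self-contained proof of both the existence and the injectivity of this parametrization. It uses the first homology of finite covers and two classical lemmas on finite graphs, whose proofs are included.

## 1. Introduction

Let $S$ be a closed connected oriented surface with finitely many points (possibly none) removed, and assume $\chi(S)<0$. Let $\widehat\Pi$ be the profinite completion of $\Pi=\pi_1(S)$. The *procongruence mapping class group* $\check\Gamma$ is the closure of the pure mapping class group in the profinite group $\operatorname{Out}(\widehat\Pi)$. Powers in profinite groups may have any exponent in $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$.

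A *curve* is a simple closed curve on $S$ that bounds neither a disc nor a once-punctured disc. An element $a\in\Pi$ *represents* a curve $\alpha$ if it is freely homotopic to $\alpha$ with one of its orientations. We associate to $\alpha$ the unordered pair of conjugacy classes of $a$ and $a^{-1}$ in $\widehat\Pi$. The closure of the set of these pairs is the space $\widehat{\mathcal L}$ of *profinite curves*, on which $\check\Gamma$ acts continuously. We write $\tau_\alpha$ for the Dehn twist about $\alpha$.

**Theorem** (Boggi [B1, Theorem 5.1, Remark 5.14, Corollary 6.1]).

1. *The assignment $\alpha\mapsto\tau_\alpha$ extends uniquely to a continuous map $\widehat{\mathcal L}\to\check\Gamma$, $\gamma\mapsto\tau_\gamma$. It satisfies $\tau_{f\gamma}=f\tau_\gamma f^{-1}$, and its image is the closure of the set of Dehn twists.*
2. *Let $k,l\in\widehat{\mathbb Z}$ with $k\ne0$. If $\tau_\gamma^k=\tau_\delta^l$, then $\gamma=\delta$ and $k=l$. In particular, $\gamma\mapsto\tau_\gamma^k$ is injective.*
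3. *For $k\neq0$, the centralizer of $\tau_\gamma^k$ in $\check\Gamma$ is the stabilizer of $\gamma$.*

### Previous proofs

Part 1 is not formal: it says that a twist depends continuously on a conjugacy class in $\widehat\Pi$. Boggi deduces it from an isomorphism of profinite curve complexes [B1, Theorem 4.2], which rests on his study [B2] of the boundaries of level structures over moduli spaces. For part 2 he adds a puncture and classifies the lifts of twists through the Birman sequence, using symplectic representations and moduli of abelian varieties.

The simplest previous proof of injectivity that I know is due to Boggi and Zalesskii [BZ], and it also treats multitwists. It starts from the map constructed in [B1] and shows that profinite curves are distinguished by the subspaces they span in the homology of finite covers. This is deduced from their restricted Magnus property. The proof of that property classifies the finite subgroups of profinite nodal orbifold groups, using cohomological goodness, Smith theory for profinite spaces and profinite Bass–Serre theory.

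Closely related results were obtained in combinatorial anabelian geometry by Mochizuki [Mo] and Hoshi–Mochizuki [HM]. More recently, Xu [X, §9] used Bass–Serre theory to cut isomorphisms of closed profinite surface groups along nonseparating curves.

### What is new

The contribution is the proof, which uses none of the results or theories just listed. The main observation is that the dual graph of a curve in a deep finite cover is 3-connected. By a theorem of Whitney, the graph is then determined by the linear relations among the lifts of the curve, and the twist can be read off from it. This replaces the moduli theory. A single homomorphism to $\mathbb Z/p$ replaces the Magnus property. Separating and nonseparating curves, and closed and punctured surfaces, are treated together.

We assume only textbook surface topology [FM], residual finiteness of $\Pi$, and basic facts about profinite completions.

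Several ideas are borrowed. The action of twists on the homology of covers is used in [B1, BZ], and the positivity argument in (H3) below is that of [B1, Lemma 5.11]. Recovering edge and vertex groups from the homology of covers is the strategy of [Mo]. The use of a cyclic quotient in §5 resembles Nakamura's method for recognizing cuspidal inertia groups [N].

### Reduction to two propositions

Throughout, $f\in\check\Gamma$ is represented by $F\in\operatorname{Aut}(\widehat\Pi)$, and $a,b,b_j\in\Pi$ represent curves $\alpha,\beta,\beta_j$.

**Proposition A.** *Suppose $F(a^r)$ is conjugate to a power of $b$ for some $r\ne0$. Then $f\alpha=\beta$ in $\widehat{\mathcal L}$, and $f\tau_\alpha f^{-1}=\tau_\beta$.*

**Proposition B.** *Let $\beta_1,\dots,\beta_q$ be disjoint curves, $q\geq 0$, and suppose*
$$f\tau_\alpha^kf^{-1}=\tau_{\beta_1}^{l_1}\cdots\tau_{\beta_q}^{l_q},\qquad k\neq0 .$$
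*Then $q\geq1$, and $F(a^r)$ is conjugate to a power of some $b_j$, for some $r\neq0$.*

The Theorem needs only $q\le1$. The general case has the same proof and gives normalizers (§6).

*Proof of the Theorem.* Let $\alpha_1,\dots,\alpha_n$ represent the finitely many mapping class group orbits of curves. By compactness, the map
$$\check\Gamma\times\{\alpha_1,\dots,\alpha_n\}\to\widehat{\mathcal L},\qquad (f,\alpha_i)\mapsto f\alpha_i,$$
is surjective and is a quotient map. For any curve $\alpha$, put $\tau_{f\alpha}=f\tau_\alpha f^{-1}$. This is well defined: if $f_1\alpha=f_2\beta$, apply Proposition A to $f_2^{-1}f_1$ with $r=1$. The resulting map is equivariant, and it is continuous by the quotient property. Density and compactness give the rest of part 1.

For part 2, write $\gamma=f_1\alpha$ and $\delta=f_2\beta$. Propositions B and A, applied to $f_2^{-1}f_1$, give $\gamma=\delta$. Then $\tau_\beta^{k-l}=1$, so $k=l$ by Proposition B with $q=0$.

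Part 3 follows from part 2 and the identity $f\tau_\gamma^kf^{-1}=\tau_{f\gamma}^k$. ∎

## 2. Two classical lemmas on graphs

Graphs in this section are finite and may have multiple edges. A graph is *3-connected* if it has no loops, has at least four vertices, and remains connected after the deletion of any set of at most two vertices.

Such a graph also remains connected after the deletion of at most two edges. Indeed, suppose at most two edges join the two parts of a partition of the vertices. Then there are nonadjacent vertices $x,y$ in different parts. Deleting one end other than $x,y$ from each joining edge would separate $x$ from $y$.

**Lemma 1** (Watkins [Wa], Mader [Ma]). *A connected edge-transitive graph in which every vertex has at least three distinct neighbours is 3-connected.*

*Proof.* Some edge is not a loop, so none is, and the vertex set $V$ has at least four elements. For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ that are adjacent to $A$, and put $A^+=A\cup\partial A$. Call $A$ *proper* if $A\neq\emptyset$ and $A^+\ne V$.

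If the lemma fails, the minimum $\kappa$ of $|\partial A|$ over proper sets is $1$ or $2$. Choose a smallest proper $A$ with $|\partial A|=\kappa$. The set $V\setminus A^+$ is proper and its boundary lies in $\partial A$. It is therefore at least as large as $A$, so
$$|V|\ge2|A|+\kappa .$$

Every vertex has more than $\kappa$ neighbours, so some edge has both ends in $A$. Move this edge by an automorphism onto an edge joining $A$ to $\partial A$. The image $B$ of $A$ meets $A$ and differs from $A$. By minimality, $|\partial(A\cap B)|>\kappa$.

Since $(A\cup B)^+=A^+\cup B^+$ and $(A\cap B)^+\subset A^+\cap B^+$, we have
$$|\partial(A\cup B)|+|\partial(A\cap B)|\le2\kappa .$$
Thus $|\partial(A\cup B)|<\kappa$, and $A\cup B$ is not proper. Hence $|V|=|(A\cup B)^+|<2|A|+\kappa$, a contradiction. ∎

**Lemma 2** (Whitney [Wh]). *Let $\phi$ be a bijection between the edge sets of 3-connected graphs $Y$ and $Y'$. Suppose a set of edges disconnects $Y$ if and only if its image disconnects $Y'$. Then $\phi$ is induced by a unique isomorphism $Y\to Y'$.*

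*Proof.* Spanning trees are the complements of maximal non-disconnecting sets, and cycles are the minimal sets contained in no spanning tree. So $\phi$ preserves cycles.

Let $\operatorname{st}(v)$ be the set of edges at a vertex $v$. It is a minimal disconnecting set, since $Y-v$ is connected. Deleting $\phi(\operatorname{st}(v))$ from $Y'$ therefore leaves two components, and every deleted edge joins them.

Two edges of $Y-v$ with a common end $w$ lie on a cycle in $Y-v$, because $Y-v-w$ is connected. Their images thus lie in the same component. As $Y-v$ is connected, all its edges are sent to one component. The other component has no edges, so it is a single vertex $v'$, and $\phi(\operatorname{st}(v))=\operatorname{st}(v')$.

A vertex is determined by the set of edges at it, and the same argument applies to $\phi^{-1}$. So $v\mapsto v'$ is the required isomorphism, and it is unique. ∎

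## 3. Twists and finite covers

### 3.1. The dual graph

Take the twist $\tau_\alpha$ to be supported in a thin annulus about $\alpha$. In the universal cover, the preimage of the annulus is a union of strips. Let $T$ be the dual tree: its edges are the strips and its vertices are the complementary regions. The deck group $\Pi$ acts transitively on the edges, and $\langle a\rangle$ is the stabilizer of an edge $e$.

A lift of the twist which is the identity on the region at one end of $e$ agrees with $a$ or $a^{-1}$ on the region at the other end. We can therefore name these regions $v_0,v_1$ so that some lift $\tilde\tau$ agrees with $a^i$ on $v_i$. Replacing $a$ by $a^{-1}$ interchanges the names.

The automorphism $t_a(g)=\tilde\tau g\tilde\tau^{-1}$ of $\Pi$ represents $\tau_\alpha$. Evaluating it on the region $v_j$ gives
$$t_a(g)=a^i\,g\,a^{-j}\qquad\text{whenever } gv_j=v_i,\quad i,j\in\{0,1\}. \tag{1}$$
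In particular $t_a(a)=a$. The elements $g$ occurring in (1) generate $\Pi$, because $T$ is connected and is covered by the translates of $e$. We also write $t_a$ for the extension to $\widehat\Pi$.

The open characteristic subgroups $K$ of $\widehat\Pi$ form a basis of neighbourhoods of $1$. For such a $K$, put
$$G=\widehat\Pi/K,\qquad Y_K(\alpha)=(K\cap\Pi)\backslash T .$$
Then $Y_K(\alpha)$ is the dual graph of the preimage of $\alpha$ in the finite cover defined by $K$. The group $G$ acts transitively on its edges, and the stabilizer of $e$ is the image of $\langle a\rangle$. Formula (1) also holds for $G$ acting on this graph: if $g\in G$ sends $v_j$ to $v_i$, then so does one of its preimages in $\Pi$, acting on $T$.

**Lemma 3.** *The graph $Y_K(\alpha)$ is 3-connected for all sufficiently small $K$.*

*Proof.* The stabilizer of $v_0$ in $\Pi$ is the fundamental group of a component of $S\setminus\alpha$. It is a nonabelian free group containing $a$. So it has elements $g_1,g_2,g_3$ for which the conjugates $g_iag_i^{-1}$ are distinct. By residual finiteness, these conjugates remain distinct in $G$ when $K$ is small.

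The neighbours $g_iv_1$ of $v_0$ are then distinct in $Y_K(\alpha)$. Otherwise some $g=g_i^{-1}g_j$ with $i\neq j$ fixes both $v_0$ and $v_1$. Then (1) gives $g=t_a(g)=aga^{-1}$ in $G$, so that $g_iag_i^{-1}=g_jag_j^{-1}$, a contradiction.

The same argument applies at $v_1$. Every vertex is a translate of $v_0$ or $v_1$, so Lemma 1 applies. ∎

### 3.2. Homology

For an open subgroup $U\le\widehat\Pi$, let $X_U$ be the cover of $S$ with group $U\cap\Pi$, with its punctures filled in. The *lifts* of a curve are the components of its preimage in $X_U$. Write $[x]$ for the homology class of $x\in U$. Let $P\subset\widehat\Pi$ be the compact set consisting of $1$ and all conjugates of powers of loops around the punctures. We record three standard facts.

**(H1)** If $x\in U$ is conjugate to a power of $a$, then $[x]$ is a multiple of the class of a lift of $\alpha$. Indeed, $\widehat\Pi=U\Pi$, so we may take the conjugating element in $\Pi$ without changing $[x]$. The same applies to loops around punctures. Hence $H_1(X_U;\widehat{\mathbb Z})$ is the quotient of $U^{\rm ab}$ by the closed subgroup generated by $P\cap U$.

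The automorphism $F$ is a limit of automorphisms induced by orientation-preserving homeomorphisms. So it preserves $P$ and induces isomorphisms
$$F_*:H_1(X_U;\widehat{\mathbb Z})\to H_1(X_{F(U)};\widehat{\mathbb Z}).$$
For the same reason, $F_*$ preserves the intersection form when $U$ is characteristic.

**(H2)** Disjoint circles on a closed connected oriented surface have linearly independent homology classes over a field if and only if their complement is connected. This holds because the relations among them are generated by the boundaries of the complementary regions. The dimension of the span of a disjoint family is thus the same over every field, so its integral span is a direct summand.

**(H3)** Let $c$ run over the lifts of $\alpha$ to $X_U$, and let $d_c$ be the degree of $c$ over $\alpha$. Define an endomorphism of $H_1(X_U;\mathbb Q)$ by
$$N_\alpha(z)=\sum_c\frac{\langle z,c\rangle}{d_c}\,[c].$$
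Its image is the span of the lifts. Indeed, $N_\alpha z=0$ implies $\sum_c\langle z,c\rangle^2/d_c=0$. So the kernel is the orthogonal complement of that span, and we can count dimensions. The conclusion persists over $\mathbb Q_p$.

We choose the sign of the intersection form so that the twist about a circle $c$ acts by $z\mapsto z+\langle z,c\rangle[c]$; see [FM, Proposition 6.3].

**Lemma 4.** *Let $\theta\in\operatorname{Aut}(\widehat\Pi)$ represent $\prod_j\tau_{\beta_j}^{l_j}$, where the $\beta_j$ are disjoint, and let $U$ be open. For all sufficiently divisible integers $m>0$, the automorphism $\theta^m$ preserves $U$ and acts on $H_1(X_U;\widehat{\mathbb Z})$ as $1+\sum_j l_j\,mN_{\beta_j}$.*

*Proof.* Support the twists in disjoint annuli that miss the base point. They then induce commuting automorphisms $\theta_j$ of $\Pi$. If all the degrees $d_c$ divide $m$, then $\tau_{\beta_j}^m$ lifts to the product of the twists $\tau_c^{m/d_c}$ about the lifts of $\beta_j$. So $\theta_j^m$ preserves $U$ and acts as $1+mN_{\beta_j}$. All products $N_{\beta_i}N_{\beta_j}$ vanish. This proves the lemma for $\theta=\prod_j\theta_j^{l_j}$, first for integers $l_j$ and then by continuity.

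Any other representative is $\operatorname{inn}(y)\theta$. Its $m$-th power is $\operatorname{inn}(y_m)\theta^m$, where $y_m=y\,\theta(y)\cdots\theta^{m-1}(y)$. Choose an open characteristic $K\le U$, with quotient $G$. If $|G\rtimes\operatorname{Aut}G|$ divides $m$, then $y_m\in K$, so $\operatorname{inn}(y_m)$ preserves $U$ and acts trivially on homology. ∎

## 4. Proof of Proposition A

After composing $F$ with an inner automorphism, we have $F(a^r)=b^s$. Choose a prime $p$ at which $r$ has nonzero component. Let $K$ run through a decreasing sequence of open characteristic subgroups with trivial intersection, such that $Y=Y_K(\alpha)$ and $Y'=Y_K(\beta)$ are 3-connected (Lemma 3). Write $e',v_0',v_1'$ for the edge and vertices attached to $b$.

**Step 1: $F$ induces an isomorphism $Y\to Y'$.** No set of at most two edges disconnects $Y$. By (H2), each edge $\epsilon$ therefore spans a line $L_\epsilon$ in $H_1(X_K;\mathbb Q_p)$, and distinct edges span distinct lines. The same holds for $Y'$.

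The map $F_*$ sends the nonzero vector $[a^{r|G|}]\in L_e$ to $[b^{s|G|}]\in L_{e'}$. Since $F_*(gz)=F(g)F_*(z)$, it follows that
$$F_*L_{ge}=L_{F(g)e'}\qquad(g\in G).$$
Thus $\phi(ge)=F(g)e'$ is a well-defined bijection of edge sets. It preserves linear dependence and independence. By (H2) and Lemma 2, it comes from a unique isomorphism $\phi:Y\to Y'$. Uniqueness gives $\phi(gv)=F(g)\phi(v)$ on vertices.

For each $K$, the map $\phi$ sends $\{v_0,v_1\}$ to $\{v_0',v_1'\}$. After passing to a subsequence, and replacing $b$ by $b^{-1}$ if necessary, we may assume that $\phi(v_i)=v_i'$ for all $K$.

**Step 2: there is $u\in\widehat{\mathbb Z}$ such that**
$$F(a)=b^u\qquad\text{and}\qquad Ft_aF^{-1}=t_b^{\,u}. \tag{2}$$
In each $G$, the element $F(a)$ fixes $e'$ and so lies in $\langle b\rangle$. Hence $F(a)=b^u$ in $\widehat\Pi$ for some $u$.

Suppose $g\in G$ satisfies $gv_j=v_i$. Then $F(g)v_j'=v_i'$. By (1) and $t_b(b)=b$,
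$$t_b^{\,u}(F(g))=b^{ui}F(g)\,b^{-uj}=F(a^iga^{-j})=F(t_a(g)).$$
Such elements $g$ generate $G$. So $t_b^{\,u}F=Ft_a$ on every $G$, and hence on $\widehat\Pi$.

**Step 3: $u=1$.** Fix one $K$ and work in $H_1(X_K;\widehat{\mathbb Z})$. The elements $a$ and $b$ have the same order $d$ in $G$, since $Y$ and $Y'$ have equally many edges. Orient the lifts so that $[ge]=[ga^dg^{-1}]$ and $[ge']=[gb^dg^{-1}]$. The first equation of (2) gives
$$F_*[\epsilon]=u\,[\phi(\epsilon)]\qquad\text{for every edge }\epsilon\text{ of }Y.$$
By (H2), $[e]$ is nonzero modulo every prime. So is $F_*[e]=u[e']$, and therefore $u$ is a unit.

Take $m$ sufficiently divisible. Since $F_*$ preserves the intersection form, the formula defining $N_\alpha$ gives
$$F_*(mN_\alpha)F_*^{-1}=u^2\,mN_\beta .$$
On the other hand, the second equation of (2) and Lemma 4 give
$$F_*(mN_\alpha)F_*^{-1}=u\,mN_\beta .$$
By (H3), $mN_\beta$ is a nonzero integer matrix. The additive group of $\widehat{\mathbb Z}$ is torsion-free, so $u^2=u$, and hence $u=1$. Now (2) gives both assertions of the proposition. ∎

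## 5. Proof of Proposition B

Choose a prime $p$ at which $k$ has nonzero component. Let $r\in\widehat{\mathbb Z}$ have component $1$ at $p$ and $0$ at all other primes. Then $x=F(a^r)$ has $p$-power order in every finite quotient of $\widehat\Pi$.

First, $x\notin P$. Otherwise $a^r\in P$, and $[a^{r|G|}]$ vanishes in $H_1(X_K;\mathbb Q_p)$ for $K$ as in Lemma 3. But this class is a nonzero multiple of the class of a nonseparating lift of $\alpha$.

Let $Z$ be the union of $P$ and all conjugates of powers of the $b_j$. This set is compact, contains $1$, and is closed under taking powers. It suffices to show that $x\in Z$.

Suppose not. Choose an open normal subgroup $M$ with $xM\cap Z=\emptyset$, and put $U=\langle x\rangle M$. Then $U/M$ is a nontrivial cyclic $p$-group. No element of $Z\cap U$ generates it, since a power of such an element would lie in $xM\cap Z$. So a surjection
$$U\to U/M\to\mathbb Z/p$$
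kills $Z\cap U$ but not $x$. By (H1) it factors through $H_1(X_U;\mathbb Z_p)$, where it kills the span $W$ of the lifts of the $\beta_j$. Therefore
$$[x]\notin W. \tag{3}$$

Now put $U_0=F^{-1}(U)$, which contains $a^r$, and take $m$ sufficiently divisible. By Lemma 4, $t_a^{km}-1$ acts on $H_1(X_{U_0};\mathbb Q_p)$ as $kmN_\alpha$, and $km\neq0$ in $\mathbb Q_p$. By (H1) and (H3), its image contains $[a^r]$.

Applying $F_*$, we see that $[x]$ lies in the image of $\theta^m-1$ on $H_1(X_U;\mathbb Q_p)$, where $\theta=Ft_a^kF^{-1}$. But $\theta$ represents $\prod_j\tau_{\beta_j}^{l_j}$, so by Lemma 4 this image lies in $W\otimes\mathbb Q_p$. By (H2), $W$ is a direct summand of $H_1(X_U;\mathbb Z_p)$. Hence $[x]\in W$, contradicting (3). ∎

This completes the proof of the Theorem.

## 6. Normalizers

The same two propositions describe normalizers; compare [B1, Theorem 6.6].

**Corollary.** *Let $\gamma_j=f\beta_j$ $(1\le j\le q)$ be distinct profinite curves, with the $\beta_j$ disjoint, and let all $k_j$ be nonzero. An element $h\in\check\Gamma$ normalizes the closed subgroup generated by the $\tau_{\gamma_j}^{k_j}$ if and only if it permutes the $\gamma_j$, with $k_i\widehat{\mathbb Z}=k_j\widehat{\mathbb Z}$ whenever $h\gamma_i=\gamma_j$.*

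*Proof.* Suppose $\tau_\gamma^k=\prod_j\tau_{\gamma_j}^{l_j}$ with $k\ne0$. By Propositions B and A, $\gamma=\gamma_j$ for some $j$. Moreover $k=l_j$: otherwise, moving that factor to the left and repeating the argument would identify $\gamma_j$ with another $\gamma_i$.

If $h$ normalizes the subgroup, apply this to $h\tau_{\gamma_i}^{k_i}h^{-1}$. We obtain $h\gamma_i=\gamma_j$ for some $j$, with $k_i\in k_j\widehat{\mathbb Z}$. Using $h^{-1}$ gives $k_j\in k_i\widehat{\mathbb Z}$. The converse follows from equivariance. ∎

**Remark.** Two further results in the literature are neither used nor reproved here. One is the identification of the stabilizer of a discrete curve with the closure of its discrete stabilizer [B1, §4]. The other is the extension of part 2 to identities with arbitrary multitwists on both sides [BZ].
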